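# The Nash problem for Schubert varieties: counterexamples in affine type, and the cominuscule case

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Nash map assigns an essential valuation to every maximal family of arcs through the singular locus of a variety. R. Docampo and A. Nigro proved that it is bijective for Schubert varieties in Grassmannians. We show that this does not hold for Schubert varieties in general: the affine flag varieties of types $B_n$, $n\ge3$, and $F_4$ contain Schubert varieties whose Nash map is not surjective. For pairs of Schubert varieties surjectivity fails already in the flag variety of $SO_7$. In the positive direction, we prove bijectivity for all Schubert varieties in minuscule and cominuscule flag varieties.

## Introduction

J. Nash showed in [Na] that the arcs through the singular locus of a complex variety $X$ form finitely many irreducible families. Each maximal family determines a divisorial valuation, called a Nash valuation. Such a valuation is essential: on every resolution of $X$ its center is a component of the preimage of the singular locus. Nash asked whether every essential valuation arises in this way. His setting also allows other closed subsets in place of the singular locus, which gives the Nash problem for pairs.

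The answer is positive for surfaces, by J. Fernández de Bobadilla and M. Pe Pereira [FP], and for toric varieties, by S. Ishii and J. Kollár [IK]. P. Petrov extended the toric result to pairs in [Pet]. D. Bourqui, K. Langlois and H. Mourtada obtained a positive answer for non-rational normal varieties with a torus action of complexity one [BLM]. Counterexamples were found in dimension at least four in [IK], and in dimension three by T. de Fernex [dF1] and by J. Johnson and J. Kollár [JK]. T. de Fernex and R. Docampo proved in [dFD] that terminal valuations are always Nash valuations.

For Schubert varieties the problem was taken up by R. Docampo and A. Nigro [DN]. They proved that in a Grassmannian both the Nash valuations and the essential valuations correspond to the components of the singular locus. The survey [dF2] lists these varieties, with surfaces and toric varieties, as three classes for which the Nash map is known to be bijective. We know of no published answer for other flag varieties.

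We show that for Schubert varieties of Kac–Moody groups the answer is negative.

In Section 2 we study the order of vanishing at the vertex of a cone. We then realize the cone over an arbitrary projected Richardson variety as a transversal singularity of a Schubert variety.

In Section 3 we construct Schubert varieties with an essential valuation which is not a Nash valuation. They exist in the affine types $B_n^{(1)}$, $n\ge3$, and $F_4^{(1)}$, and in many indefinite types. In type $B_3^{(1)}$ one can take the variety $X_w$ of dimension 16 with
$$w=r\,s_1\,r\,s_0\,r\,s_1\,r\,s_3,\qquad r=s_2s_3s_2 .$$
The singularity responsible is a hyperplane section of the closure of the minimal nilpotent orbit of $\mathfrak{so}_7$. It has two essential valuations and only one Nash valuation. We also give a counterexample for a pair of Schubert varieties in $SO_7/B$. So Petrov's theorem has no analogue for Schubert pairs, even in finite type.

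In Section 4 we extend the theorem of [DN] to all minuscule and cominuscule flag varieties, including the two exceptional ones. We do not decide the problem for the singular locus of an arbitrary Schubert variety of finite type.

As in [IK], arcs are deformed along lines of an exceptional divisor. There the divisor is essential because it is not ruled. Our divisors are rational, so we need another obstruction, and it comes from a Galois action. Exactly two lines join the generic point of the divisor to the singular locus. They are conjugate over the function field, and no linear subspace of the divisor contains both.

**Contents.** 1 Preliminaries. 2 Cones as singularities of Schubert varieties. 3 Essential valuations which are not Nash valuations. 4 Minuscule and cominuscule Schubert varieties.

## 1 Preliminaries

This section fixes the notation and states the results which we quote. Varieties are irreducible and defined over $\mathbb C$.

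**Arcs and valuations:** Let $X$ be a variety and $D\subsetneq X$ a closed subset containing $\operatorname{Sing}X$. Denote by $X_\infty^D$ the closed subset of the arc space formed by the arcs $\alpha$ with $\alpha(0)\in D$. A *resolution* is a proper birational morphism $f:X'\to X$ with $X'$ smooth.

A divisorial valuation $\nu=\operatorname{ord}_E$ is *essential* for $(X,D)$ if its center on every resolution is an irreducible component of $f^{-1}(D)$. It is a *Nash valuation* for $(X,D)$ if $\nu=\operatorname{ord}_\alpha$ for the generic point $\alpha$ of an irreducible component of $X_\infty^D$. If $D$ is not mentioned, then $D=\operatorname{Sing}X$.

We follow [dFD] in these definitions. Some authors admit only resolutions which are isomorphisms over the smooth locus. This can only enlarge the set of essential valuations, so our counterexamples hold under either convention.

We use the following facts.

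**(N1)** Every Nash valuation of $X$ is essential, and this inclusion is the *Nash map*. For a resolution $f$, each component of $f^{-1}(\operatorname{Sing}X)$ is the center of at most one essential valuation. See [dFD, Section 3.2].

**(N2)** Each component of $\operatorname{Sing}X$ is the center of a Nash valuation: take a maximal family containing the constant arc at its generic point. Hence, if $X$ has at most as many essential valuations as $\operatorname{Sing}X$ has components, the Nash map is bijective.

**(N3)** Let $X^\circ\subseteq X$ be open and meet the center of $\nu$. If $\nu$ is essential but not Nash for $(X^\circ,D\cap X^\circ)$, the same holds for $(X,D)$. Indeed, resolutions restrict to $X^\circ$, and $X^\circ_\infty$ is open in $X_\infty$.

**(N4)** Let $f:X'\to X$ be a birational morphism from a smooth variety, not necessarily proper. If an essential valuation has a center on $X'$, this center is a component of $f^{-1}(D)$. Indeed, by the theorems of Nagata and Hironaka, $X'$ is an open subset of a resolution of $X$.

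**Kac–Moody groups and Schubert varieties:** Our reference is [Ku, Chapters VI–VIII]. Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with Chevalley generators $e_i,f_i$, simple roots $\alpha_i$ and simple coroots $h_i$, $i\in I$. Let $G\supseteq B\supseteq T$ be the corresponding groups, and $\mathcal W$ the Weyl group with simple reflections $s_i$. Diagrams of finite type are numbered as in Bourbaki.

Set $G_w=\bigcup_{w'\le w}Bw'B$. Then $G_xG_y=G_{x*y}$, where $*$ is the Demazure product, and
$$G_{s_i}=\exp(\mathbb Cf_i)B\cup\dot s_iB .$$
Fix a regular dominant integral weight $\Lambda$ and a highest weight vector $v_\Lambda\in L(\Lambda)$. The *Schubert variety*
$$X_w=G_w[v_\Lambda]\subseteq\mathbb P(L(\Lambda))$$
is a projective variety of dimension $l(w)$, independent of $\Lambda$.

**Richardson varieties:** Let $J\subseteq I$ be of finite type. Denote by $L$ its Levi subgroup, by $B_L=TU_L$ and $B_L^-$ the standard opposite Borel subgroups of $L$, and by $w_J$ the longest element of $\mathcal W_J$. For $z\in\mathcal W_J$ let
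$$X^z=\overline{B_L^-zB_L/B_L}=\dot w_JX_{w_Jz}\subseteq L/B_L .$$
If $z\le x$ in $\mathcal W_J$, then $X_x\cap X^z$ is irreducible of dimension $l(x)-l(z)$, see [Ri]. Its images in partial flag varieties are the *projected Richardson varieties* of [KLS].

**Minuscule and cominuscule flag varieties:** The Schubert varieties of $C_n/P_1$ and $B_n/P_n$ coincide with those of $A_{2n-1}/P_1$ and $D_{n+1}/P_{n+1}$, compare [Per, Section 2]. Three cases therefore remain: minuscule flag varieties of simply laced groups, Lagrangian Grassmannians, and odd quadrics. In the first case we use a theorem of M. Brion and P. Polo [BP, Proposition 3.3]:

**(BP)** The smooth locus of a Schubert variety $X_w\subseteq G/P$ is the orbit of $wP$ under the stabilizer of $X_w$ in $G$.

In all three cases the unipotent radical of $P$ is abelian. Let $u$ be a minimal coset representative, and let $\mathfrak a$ be the $u$-translate of the nilradical opposite to $P$. The map $\xi\mapsto\exp(\xi)uP$ identifies $\mathfrak a$ with an open neighbourhood of $uP$. A cocharacter of the adjoint torus acts on it by scalar multiplication.

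Write $\mathfrak a=\mathfrak a^+\oplus\mathfrak a^-$ according to the signs of the roots. Then $\mathfrak a^+=BuP/P$ and $\mathfrak a^-=B^-uP/P$, and $\exp\mathfrak a^+\subseteq B$ acts by translations. So for $u\le w$ we have
$$X_w\cap\mathfrak a=\mathfrak a^+\times S,\qquad S=X_w\cap\mathfrak a^-, \tag{1}$$
where $S$ is an irreducible cone of dimension $l(w)-l(u)$.

## 2 Cones as singularities of Schubert varieties

Let $V$ be a finite dimensional vector space, $Y\subseteq\mathbb P(V)$ a projective variety, and $Z\subsetneq Y$ a closed subset containing $\operatorname{Sing}Y$. Let $S$ and $\Sigma$ be the affine cones over $Y$ and $Z$, with $\Sigma=\{0\}$ if $Z$ is empty. For $d\ge0$ set
$$X=\mathbb A^d\times S,\qquad D=\mathbb A^d\times\Sigma,\qquad K=\mathbb C(\mathbb A^d\times Y).$$
The generic point of $Y$ defines a point $q\in Y(K)$. The ring $\mathbb C[X]$ is graded by the degree in $V$, and $K$ is its field of homogeneous fractions of degree zero.

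**Definition 2.1.** *The vertex valuation $\nu$ of $X$ assigns to a nonzero element of $\mathbb C[X]$ the least degree of its nonzero homogeneous components.*

The center of $\nu$ is $\mathbb A^d\times\{0\}$, and its residue field is $K$.

**Proposition 2.2.**

*1) No valuation other than $\nu$ is essential for $(X,D)$ and has center $\mathbb A^d\times\{0\}$.*

*2) Suppose that a line of $Y_{\bar K}$ joins $q$ to a point of $Z(\bar K)$. Then $\nu$ is not a Nash valuation for $(X,D)$.*

*3) Suppose that no linear subspace of $Y_K$ which is defined over $K$ and contains $q$ has a $\bar K$-point in $Z$. Then $\nu$ is essential for $(X,D)$.*

**Proof: To 1):** Pull the tautological line bundle back to a resolution of $Y$, and let $\tilde S$ be its total space. Then $\mathbb A^d\times\tilde S\to X$ is a resolution. The preimage of $\mathbb A^d\times\{0\}$ is a prime divisor $E$, and $\nu=\operatorname{ord}_E$.

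The center on this resolution of an essential valuation as in 1) lies in $E$ and is a component of the preimage of $D$. So it equals $E$, and the valuation equals $\nu$.

**To 2):** Assume that $\nu=\operatorname{ord}_\alpha$, where $\alpha$ is the generic point of a component of $X_\infty^D$. Regard $\alpha=(b(t),\xi(t))$ as an arc over an algebraically closed field $k$. Since $\nu$ is trivial on $K$, the homomorphism $\alpha^*:\mathbb C(X)\to k((t))$ maps $K$ into $k[[t]]$.

The given point of $Z$ is defined over a finite extension $K'$ of $K$. Represent it by a vector $z\in V\otimes K'$. By Hensel's lemma, $K\to k[[t]]$ extends to $K'\to k[[t]]$. Let $z(t)$ be the image of $z$. Then $z(0)$ is a nonzero point of $\Sigma$, because $K'\to k$ is a homomorphism of fields.

The vector $\xi(t)$ is a multiple of the image of a vector representing $q$. As the line through $q$ and $[z]$ lies in $Y$, the formula
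$$\alpha_s(t)=\bigl(b(t),\ \xi(t)+s\,z(t)\bigr)$$
defines a family of arcs on $X$. We have $\alpha_0=\alpha$ and $\alpha_s(0)=(b(0),s\,z(0))\in D$. The generic member of the family specializes to $\alpha$. It differs from $\alpha$, since its center is not in $\mathbb A^d\times\{0\}$. This contradicts the choice of $\alpha$.

**To 3):** Let $f:X'\to X$ be a resolution. Let $(R,\mathfrak m,\kappa)$ be the regular local ring of $X'$ at the generic point of the center of $\nu$, and let $\tau_1,\dots,\tau_c$ be a basis of $\mathfrak m/\mathfrak m^2$.

A nonzero homogeneous element of degree $n$ of $\mathbb C[X]$ lies in $\mathfrak m^n$, because the linear coordinates $x_j$ of $V$ lie in $\mathfrak m$. It does not lie in $\mathfrak m^{n+1}$, because its value is $n$. Hence $\nu$ agrees with the $\mathfrak m$-adic valuation on $\mathbb C[X]$, and therefore on $\mathbb C(X)$. Comparing residue fields gives
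$$K=\kappa(\tau_2/\tau_1,\dots,\tau_c/\tau_1).$$

The classes $\bar x_j\in\mathfrak m/\mathfrak m^2$ are linear forms in the $\tau_i$. They define a linear map $\iota:\kappa^c\to V\otimes\kappa$. Their ratios generate $K$ over $\kappa$, and this extension has transcendence degree $c-1$. So the $\bar x_j$ span $\mathfrak m/\mathfrak m^2$, and $\iota$ is injective.

For a form $g$ of degree $n$ on $V$, the class of $g|_S$ in $\mathfrak m^n/\mathfrak m^{n+1}$ is $g\circ\iota$. In particular, $\iota$ maps into $S$. Thus $\Pi=\mathbb P(\operatorname{im}\iota)_K$ is a linear subspace of $Y_K$. It contains
$$q=[\iota(1,\tau_2/\tau_1,\dots,\tau_c/\tau_1)].$$

By hypothesis $\Pi$ does not meet $Z$. So the forms $g\circ\iota$, with $g$ homogeneous in the ideal of $\Sigma$, have no common zero except the origin. By the Nullstellensatz,
$$\mathfrak m^n\subseteq I(D)R+\mathfrak m^{n+1}$$
for large $n$. Nakayama's lemma gives $\mathfrak m^n\subseteq I(D)R$. This says that the center of $\nu$ is a component of $f^{-1}(D)$. $\square$

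Next we find such cones in Schubert varieties. Let $J\subseteq I$ be of finite type and let $0\in I\setminus J$. The vector $f_0$ is a highest weight vector for $L$. It generates an irreducible finite dimensional $L$-module $V\subseteq\mathfrak g$ of highest weight $-\alpha_0$. Define
$$p:L/B_L\to\mathbb P(V),\qquad gB_L\mapsto[g\cdot f_0].$$
For $z\le x$ in $\mathcal W_J$ let $S_{x,z}\subseteq V$ be the cone over $p(X_x\cap X^z)$. Put $v'=\dot w_Jv_\Lambda$, and let $\Omega\subseteq\mathbb P(L(\Lambda))$ be the open set where the component of weight $w_J\Lambda$ is nonzero.

**Theorem 2.3.** *Let $w=x*s_0*(z^{-1}w_J)$. The map*
$$\mu:\ U_L\times S_{x,z}\to X_w\cap\Omega,\qquad \mu(n,\xi)=n\exp(\xi)[v'],$$
*is an isomorphism of varieties.*

**Remarks:** **(1)** Cones over full highest weight orbits occur as singularities of Schubert varieties in [BP], and closures of minimal nilpotent orbits occur in [MOV]. Other relations between Richardson varieties and the flag varieties of larger Kac–Moody groups are due to X. He and T. Lam [HL] and to H. Bao and X. He [BH].

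**(2)** We invert $\mu$ by extremal matrix coefficients. This method is used in [KP], and for the cells of Kac–Moody monoids in [Mo, Section 2].

**Proof:** Grade $L(\Lambda)$ as follows: a weight $\Lambda-\sum m_i\alpha_i$ has level $\sum_{i\notin J}m_i$. The group $L$ preserves the level, and $V$ raises it by one. The part of level zero is a finite dimensional $L$-module.

**(a)** We first determine the image of $\mu$. Put $y=z^{-1}w_J$. For $a\in\mathcal W_J$ let $C_a=G_a\cap L$, so that $G_a=C_aB$. Then $X_w=C_xG_{s_0}C_y[v_\Lambda]$ consists of the points
$$g\exp(cf_0)h[v_\Lambda]\quad\text{and}\quad g\dot s_0h[v_\Lambda],\qquad g\in C_x,\ h\in C_y,\ c\in\mathbb C .$$
Every weight of level zero is positive on $h_0$. Hence $g\dot s_0hv_\Lambda$ has no component of level zero, and the points of the second kind are outside $\Omega$.

A point of the first kind equals $\exp(c\,g\cdot f_0)\,gh[v_\Lambda]$. Its component of level zero is $ghv_\Lambda$. So it lies in $\Omega$ exactly when $gh\in n\dot w_JB_L$ for some $n\in U_L$. In that case $g'=n^{-1}g$ lies in $C_x$, and the point is $n\exp(c\,g'\cdot f_0)[v']$.

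For a given $g'\in C_x$, an element $h\in C_y$ with $g'h\in\dot w_JB_L$ exists exactly when
$$g'B_L\in\dot w_JX_{y^{-1}}=X^z .$$
Therefore the image of $\mu$ is $X_w\cap\Omega$.

**(b)** Some power $f_0^N$ annihilates the part of level zero. So does $\xi^N$ for every $\xi\in S_{x,z}$, since $\xi$ is a multiple of an $L$-conjugate of $f_0$. Thus $\exp(\xi)v'$ is polynomial in $\xi$, and $\mu$ is a morphism.

**(c)** Represent a point of $X_w\cap\Omega$ by the vector whose component of weight $w_J\Lambda$ is $v'$. This vector depends regularly on the point, and for $\mu(n,\xi)$ it is $n\exp(\xi)v'$. Its components of levels zero and one are $nv'$ and $n\xi v'$.

Since $\Lambda$ is regular, $n\mapsto nv'$ is a closed embedding of $U_L$. So $n$, and then $\xi v'$, are regular functions of the point.

The kernel of the linear map $V\to L(\Lambda)$, $\xi\mapsto\xi v_\Lambda$, is $B_L$-stable and does not contain $f_0$. Hence it is zero. Translating by $\dot w_J$, we see that $\xi\mapsto\xi v'$ is injective. So $\xi$ is also a regular function of the point, and $\mu$ has a regular inverse. $\square$

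## 3 Essential valuations which are not Nash valuations

Both hypotheses of Proposition 2.2 hold if the lines from $q$ to $Z$ are Galois conjugate and do not lie in a common linear subspace of $Y$. We obtain such lines from the following elementary fact.

**Lemma 3.1.** *Let $K\supseteq\mathbb C$ be a field. Let $M$ be a nondegenerate quadratic space of dimension three over $K$ whose discriminant is a square. Let $n\in M$ be such that $(n,n)$ is not a square. Then $n^\perp\otimes\bar K$ contains exactly two isotropic lines. They are conjugate over $K$, and they are not orthogonal to each other.*

**Proof:** The plane $n^\perp$ is nondegenerate, with discriminant $(n,n)$ up to squares. As $-1$ is a square, the plane is anisotropic over $K$. Over $\bar K$ it is hyperbolic. $\square$

In the following, $H=\langle e,e'\rangle$ is a complex hyperbolic plane, with $e,e'$ isotropic and $(e,e')=1$.

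**Proposition 3.2.** *Write $\mathbb C^5=M\perp H$. Let $Y\subseteq\mathbb P^4$ be the quadric of isotropic lines and $Z=Y\cap\mathbb P(M)$. For every $d$, the vertex valuation is essential but not Nash for $(\mathbb A^d\times S,\mathbb A^d\times\Sigma)$.*

**Proof:** Write $q=[n+ae+e']$ with $n\in M_K$. Then $(n,n)=-2a$. The rational function $a=(\cdot,e')/(\cdot,e)$ has a simple zero along the prime divisor $Y\cap\mathbb P(e'^\perp)$. So $a$ is not a square in $K$.

A point $[n']\in Z(\bar K)$ is joined to $q$ by a line of $Y$ exactly when $n'\perp n$. By Lemma 3.1 there are two such points $z_+,z_-$. They are conjugate, and the line $z_+z_-$ is not contained in $Y$.

A linear subspace of $Y_K$ which contains $q$ and meets $Z$ contains one of the points $z_\pm$. If it is defined over $K$ it contains both, which is impossible. Now apply parts 2) and 3) of Proposition 2.2. $\square$

In the next example the conic of Proposition 3.2 moves in a family which sweeps out the singular locus. Write $\mathbb C^7=N\perp H$. Let $OG\subseteq\mathbb P(\wedge^2\mathbb C^7)$ be the variety of isotropic planes, which has dimension seven. Set
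$$Y=\{E\in OG\mid E\cap N\ne0\},\qquad Z=\{E\in OG\mid E\subseteq N\}\cong\mathbb P^3. \tag{2}$$
Under $\wedge^2\mathbb C^7=\mathfrak{so}_7$, the cone $S$ over $Y$ is the intersection of the closure of the minimal nilpotent orbit with the hyperplane orthogonal to $e\wedge e'$.

**Proposition 3.3.** *The set $Y$ in (2) is a variety of dimension six with singular locus $Z$. For every $d$, the variety $\mathbb A^d\times S$ has exactly two essential valuations and exactly one Nash valuation. The vertex valuation is essential and is not a Nash valuation.*

**Proof: (a)** Let $\tilde Y$ be the set of isotropic flags $\mathbb Cm\subseteq E$ with $m\in N$. It is a bundle over the smooth quadric of $\mathbb P(N)$. The fibre over $[m]$ is the smooth quadric of the space
$$m^\perp/m=M_m\perp H,\qquad M_m=(m^\perp\cap N)/m .$$
So $\tilde Y$ is smooth and irreducible of dimension six. It maps onto $Y$. Over $Y\setminus Z$ this map is an isomorphism, with inverse given by $E\mapsto E\cap N$.

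**(b)** Let $\mathcal E$ be the tautological bundle of $OG$. The orthogonal projections $E\to H$ form a section of the rank four bundle $\operatorname{Hom}(\mathcal E,H)$. Its zero set is $Z$, and the zero set of its determinant is $Y$.

The section vanishes transversally, because every linear map $N\to H$ is a block of an element of $\mathfrak{so}_7$. So along $Z$ the variety $Y$ is analytically the product of $\mathbb C^3$ with the cone of singular $2\times2$ matrices. Together with (a) this shows $\operatorname{Sing}Y=Z$. Hence the singular locus of $\mathbb A^d\times S$ is $D=\mathbb A^d\times\Sigma$.

**(c)** We determine the lines from $q$ to $Z$. The generic plane $q$ has a basis
$$m,\quad n+ae+e',\qquad\text{with } m,n\in N_K,\quad (m,n)=0,\quad (n,n)=-2a .$$
On each fibre of the bundle in (a), the function $a$ is the function used in the proof of Proposition 3.2. So it has a simple zero along a prime divisor of $\tilde Y$, and it is not a square in $K$. The space $N_K$ is the orthogonal sum of $M_m$ and a hyperbolic plane, so $M_m$ has square discriminant.

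Two distinct points of $OG$ span a line contained in $OG$ exactly when their sum is an isotropic space of dimension three. For $E\in Z(\bar K)$ we have $E\cap q\subseteq N\cap q=\langle m\rangle$. So $E$ is joined to $q$ by such a line exactly when $E=\langle m,n'\rangle$ with $n'\in M_m\otimes\bar K$ isotropic and orthogonal to $n$. This line lies in $Y$, since all its planes contain $m$.

By Lemma 3.1 there are two such planes $E_+,E_-$. They are conjugate over $K$, and $E_++E_-$ is not isotropic. As in Proposition 3.2, no linear subspace of $Y_K$ which is defined over $K$ and contains $q$ can meet $Z$. By Proposition 2.2 the vertex valuation is essential and is not a Nash valuation.

**(d)** By (b), the blow-up of $Y$ along $Z$ is smooth and has irreducible exceptional divisor. Use it to form the resolution in the proof of Proposition 2.2, 1). On this resolution the preimage of $D$ has two components. By (N1) there are at most two essential valuations. One is the vertex valuation, and by (N2) another is a Nash valuation with center $D$. $\square$

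**Theorem 3.4.** *Let $G$ be a symmetrizable Kac–Moody group. Let $J\subseteq I$ be of finite type, $J'\subseteq J$ of type $B_3$, and $0\in I\setminus J$. Suppose that some $\mathcal W_J$-conjugate of $-\alpha_0$ takes the values $0,1,0$ on the simple coroots of $J'$. Then $G/B$ contains a Schubert variety whose Nash map is not surjective.*

**Proof:** By Theorem 2.3, Proposition 3.3 and (N3), it suffices to find $z\le x$ in $\mathcal W_J$ such that $S_{x,z}$ is the cone over the variety $Y$ of (2). Number $J'$ by $1,2,3$, and let $L'$ be its Levi subgroup.

**(a)** Identify $L'/B_{L'}$ with the variety of isotropic flags $E_1\subseteq E_2\subseteq E_3$ of $\mathbb C^7$. Let $e$ and $e'$ span the lines fixed by $B_{L'}$ and $B_{L'}^-$. For $x'=w_{J'}s_1$ and $z'=s_1$ we have
$$X_{x'}=\{E_1\perp e\},\qquad X^{z'}=\{E_1\perp e'\}$$
in $L'/B_{L'}$. Their intersection is $\{E_1\subseteq N\}$. Its image under $E_\bullet\mapsto E_2$ is $Y$.

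**(b)** Choose $\sigma\in\mathcal W_J$ such that $-\sigma\alpha_0$ has the values $0,1,0$. Replace $\sigma$ by the minimal element of $\mathcal W_{J'}\sigma$. Then $\sigma^{-1}\alpha_j>0$ for $j\in J'$. The new weight $-\sigma\alpha_0$ is therefore dominant for $J'$. It is $\mathcal W_{J'}$-conjugate to the old one, so it is unchanged.

We have $L'\cap\dot\sigma B_L\dot\sigma^{-1}=B_{L'}$. Hence $\dot\sigma\cdot f_0$ is a highest weight vector for $L'$, and it generates a submodule $\wedge^2\mathbb C^7\subseteq V$. Moreover, $gB_{L'}\mapsto g\dot\sigma B_L$ embeds $L'/B_{L'}$ into $L/B_L$. Its composition with $p$ is $E_\bullet\mapsto E_2$.

This embedding maps $X_{x'}\cap X^{z'}$ into $X_{x'\sigma}\cap X^{z'\sigma}$. Both varieties are projective and irreducible. They have the same dimension, because $l(a\sigma)=l(a)+l(\sigma)$ for $a\in\mathcal W_{J'}$. So the map is onto, and $x=x'\sigma$, $z=z'\sigma$ have the required property. $\square$

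**Corollary 3.5.** *The affine flag varieties of types $B_n^{(1)}$, $n\ge3$, and $F_4^{(1)}$ contain Schubert varieties whose Nash map is not surjective. In type $B_3^{(1)}$ one such variety is $X_w$, where*
$$w=r\,s_1\,r\,s_0\,r\,s_1\,r\,s_3,\qquad r=s_2s_3s_2 .$$

**Proof:** Let $J$ be the finite diagram and $J'$ its subdiagram of type $B_3$. On the coroots of $J$, the weight $-\alpha_0$ agrees with the highest root. All long roots are conjugate, so it is conjugate to the highest root of $J'$. That root has the values $0,1,0$, and Theorem 3.4 applies.

In type $B_3^{(1)}$ the construction gives $w=(w_Js_1)*s_0*(s_1w_J)$, of length $9+7=16$ by Theorem 2.3. Here $w_Js_1=s_1w_J=rs_1rs_3$, and $s_3$ commutes with $r$, $s_1$ and $s_0$. So $w$ is the Demazure product of the stated word. This word has 16 letters, hence it is reduced. $\square$

For pairs, a group of finite type suffices.

**Theorem 3.6.** *In the flag variety of $SO_7$ let*
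$$w=s_2s_3s_2s_1s_2s_3s_2s_3,\qquad w'=s_3s_2s_1s_3s_2s_3 .$$
*Then $\operatorname{Sing}X_w\subseteq X_{w'}\subseteq X_w$, and the pair $(X_w,X_{w'})$ has an essential valuation which is not a Nash valuation.*

**Proof:** Apply Theorem 2.3 with $J=\{2,3\}$ and with the node $1$ in the role of $0$. Then $V=\mathbb C^5$.

For $(x,z)=(w_J,1)$ the projected Richardson variety is the quadric of Proposition 3.2. For $(x,z)=(w_Js_2,s_2)$ it is the intersection of this quadric with $e^\perp$ and $e'^\perp$, which is the conic of Proposition 3.2. The corresponding Demazure products have lengths $4+4$ and $4+2$. Since $s_1$ and $s_3$ commute, they are $w$ and $w'$.

The isomorphisms of Theorem 2.3 are given by the same formula in both cases. So
$$(X_w\cap\Omega,\ X_{w'}\cap\Omega)\cong(\mathbb A^4\times S,\ \mathbb A^4\times\Sigma).$$

The divisor $X_w$ is the preimage of a tangent hyperplane section of the quadric $G/P_J$. Its singular locus is the fibre $X_{w_J}$ over the vertex of that section. This fibre lies in $X_{w'}$, because $[v']\in X_{w'}$. Now Proposition 3.2 and (N3) apply. $\square$

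## 4 Minuscule and cominuscule Schubert varieties

In the minuscule case, lines from the generic point of a slice to its singular locus can be chosen rationally. We find them in the parametrization of V. Deodhar [De] and of R. Marsh and K. Rietsch [MR].

**Proposition 4.1.** *Let $G$ be simple and simply laced, and let $P$ belong to a minuscule weight $\omega$. The center of every essential valuation of $X_w\subseteq G/P$ is a component of $\operatorname{Sing}X_w$, and it determines the valuation.*

**Proof:** The connected group $B$ permutes the finitely many centers of essential valuations. So each center is a Schubert variety $X_u\subseteq\operatorname{Sing}X_w$. By (1) and Proposition 2.2, 1), an essential valuation with center $X_u$ is the vertex valuation $\nu$ of $\mathfrak a^+\times S$. Suppose that $u<c$ and $X_c\subseteq\operatorname{Sing}X_w$. We show that $\nu$ is not essential.

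**(a)** The length of a minimal coset representative $y$ is the height of $\omega-y\omega$. So covering relations are given by left multiplication with simple reflections. Choose a maximal chain from $u$ to $w$ through $c$:
$$w=s_{i_1}\cdots s_{i_m}u,\qquad u_j=s_{i_{j+1}}\cdots s_{i_m}u,\qquad m=l(w)-l(u).$$
Let $k$ be the least index for which $u_kP$ is a singular point of $X_w$. Then $1\le k<m$.

Let $P_w$ be the stabilizer of $X_w$, which is a standard parabolic subgroup. By (BP) we have $u_{k-1}P\in P_w\,wP$. So
$$u_{k-1}\omega-w\omega=\alpha_{i_1}+\dots+\alpha_{i_{k-1}}$$
lies in the root lattice of the Levi subgroup of $P_w$. It follows that $\exp(\mathbb Cf_{i_j})\subseteq P_w$ for $j<k$.

**(b)** Define
$$\phi(t_1,\dots,t_m)=\exp(t_1f_{i_1})\cdots\exp(t_mf_{i_m})\,uP .$$
The product map
$$Bs_{i_1}B\times^B\cdots\times^BBs_{i_m}B\times^BBuP/P\to BwP/P$$
is bijective. Hence $\phi$ maps $(\mathbb C^\times)^m$ injectively into $BwP/P$. All values of $\phi$ lie in $B^-uP/P$. Since $S$ is irreducible of dimension $m$, the map $\phi:\mathbb A^m\to S$ is a birational morphism. By (a),
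$$\phi(\{t_k=0\})\subseteq P_wX_{u_k}\subseteq\operatorname{Sing}X_w . \tag{3}$$

**(c)** Let $v_u\in L(\omega)$ be a vector of weight $u\omega$. The coordinate $\xi\in\mathfrak a$ of a point is a linear function of the representing vector $\exp(\xi)v_u$, which is normalized by having component $v_u$ in weight $u\omega$.

The vector $\exp(t_1f_{i_1})\cdots\exp(t_mf_{i_m})v_u$ is normalized in this way. It has degree at most one in $t_k$, because $f_i^2=0$ on a minuscule module. Thus
$$\phi(t_1,\dots,t_{m-1},1)=a(t')+t_k\,b(t'),$$
where $t'\in\mathbb A^{m-2}$ denotes the coordinates other than $t_k$ and $t_m$, and $a,b$ are polynomial maps to $\mathfrak a^-$.

The cocharacter which acts by scalars on $\mathfrak a$ gives
$$\sigma\,\phi(t_1,\dots,t_m)=\phi(\sigma^{n_1}t_1,\dots,\sigma^{n_m}t_m),\qquad n_j=(u\omega)(h_{i_j}).$$
Here $n_m=1$. So $(t_1,\dots,t_{m-1},\sigma)\mapsto\sigma\,\phi(t_1,\dots,t_{m-1},1)$ is birational onto $S$. Substituting $\rho=\sigma t_k$, we obtain a birational morphism
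$$\psi:\mathbb A^{m-2}\times\mathbb A^2\to S,\qquad \psi(t',\sigma,\rho)=\sigma\,a(t')+\rho\,b(t').$$

**(d)** Under $\mathrm{id}\times\psi$, a homogeneous function of degree $n$ on $\mathfrak a^+\times S$ pulls back to a form of degree $n$ in $(\sigma,\rho)$. So the center of $\nu$ on $\mathfrak a^+\times\mathbb A^m$ is $\{\sigma=\rho=0\}$.

The singular locus of $S$ is a cone. By (3), the larger irreducible set $\{\rho=0\}$ therefore maps into $\operatorname{Sing}X_w$. By (N4), $\nu$ is not essential. $\square$

For Lagrangian Grassmannians the curves used in (c) can be conics. Here we adapt the argument of [DN].

**Proposition 4.2.** *A Schubert variety $X$ in the Lagrangian Grassmannian of $\mathbb C^{2n}$ has a resolution $f$ such that $f^{-1}(\operatorname{Sing}X)$ and $\operatorname{Sing}X$ have the same number of irreducible components.*

**Proof: (a)** Fix a symplectic basis $b_{\pm1},\dots,b_{\pm n}$. A $T$-fixed Lagrangian subspace is given by $n$ signs, the sign at $p$ recording whether it contains $b_p$ or $b_{-p}$.

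In the sign sequence of $X$, let $d_1<\dots<d_r$ be the positions at which the runs of plus signs end. Let $a_i$ be the number of plus signs up to $d_i$, and set $F_i=\langle b_1,\dots,b_{d_i}\rangle$. The Schubert conditions reduce to
$$X=\{E\mid \dim(E\cap F_i)\ge a_i\ \text{ for } i=1,\dots,r\}.$$
Call the positions $d_{i-1}<p\le d_i$ the $i$-th block, where $d_0=0$. Each block contains a plus sign. It contains a minus sign exactly when $d_i>a_i$, which is automatic for $i>1$.

**(b)** Let $\tilde X$ be the variety of flags
$$A_1\subseteq\dots\subseteq A_r\subseteq A_{r+1}=E,$$
where $A_i\subseteq F_i$, $\dim A_i=a_i$, and $E$ is Lagrangian. It is a tower of Grassmannian bundles followed by a Lagrangian Grassmannian bundle. The projection $f:\tilde X\to X$ is an isomorphism over the open set $X^\circ$ where all inequalities in (a) are equalities. So $f$ is a resolution, and $X^\circ$ is smooth.

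Suppose $E\cap F_i\ne A_i$ for some $i$. For the largest such $i$ we have $E\cap F_i=A_{i+1}\cap F_i$. Therefore
$$f^{-1}(X\setminus X^\circ)=\bigcup_{i:\ d_i>a_i}C_i,\qquad C_i=\{A_{i+1}\cap F_i\ne A_i\}.$$
Each $C_i$ is irreducible, since it arises by replacing one fibre of the tower with a Schubert variety.

**(c)** Let $d_i>a_i$. In the sign sequence of $X$, change one minus sign of block $i$ to plus. If $i<r$, also change one plus sign of block $i+1$ to minus. The resulting subspace $E^{(i)}$ satisfies
$$\dim(E^{(i)}\cap F_j)=a_j+\delta_{ij}\quad\text{for all } j .$$
So it lies in $f(C_i)$ and in no other $f(C_j)$. The sets $f(C_i)$ are thus the distinct components of $X\setminus X^\circ$.

The subspaces with these intersection dimensions form a single orbit of the stabilizer of $F_\bullet$. Indeed, each orbit contains a $T$-fixed point, and sign sequences with the same intersection dimensions are conjugate under the Weyl group of this stabilizer. The orbit is open, hence dense, in $f(C_i)$. It remains to show that $E^{(i)}$ is a singular point of $X$.

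**(d)** In the chart $\mathfrak a$ at $E^{(i)}$ the variety $X$ is a cone. If it were smooth at the origin, it would be a linear subspace. The sequence of $E^{(i)}$ has plus signs at two positions $p,p'$ of block $i$.

If $i=r$, let $\xi,\xi'$ be the root vectors with $b_p\mapsto b_{-p}$ and $b_{p'}\mapsto b_{-p'}$. If $i<r$, the sequence has minus signs at two positions $j,j'$ of block $i+1$. In this case let $\xi,\xi'$ be the root vectors with $b_p\mapsto b_j$ and $b_{p'}\mapsto b_{j'}$.

Each of $\exp\xi$ and $\exp\xi'$ lowers $\dim(E^{(i)}\cap F_i)$ by one and preserves the other intersection dimensions. So $\xi,\xi'\in X\cap\mathfrak a$. But $\exp(\xi+\xi')$ lowers this dimension by two, so $\xi+\xi'\notin X$. Hence $X\cap\mathfrak a$ is not linear. $\square$

**Theorem 4.3.** *For every Schubert variety $X$ in a minuscule or cominuscule flag variety the Nash map is bijective. Taking centers gives a bijection from the essential valuations of $X$ to the irreducible components of $\operatorname{Sing}X$.*

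**Proof:** By (N2) it suffices to bound the number of essential valuations by the number of components of $\operatorname{Sing}X$. In the simply laced case this is Proposition 4.1. For Lagrangian Grassmannians it follows from Proposition 4.2 and (N1).

A singular Schubert variety of an odd quadric is a cone over a smooth quadric of positive dimension, with a linear space as its vertex. Blowing up the vertex gives a resolution with irreducible exceptional divisor, and (N1) applies again. $\square$
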